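\documentclass[reqno]{amsproc}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}

\newcommand*{\rbb}{\mathbb R}
\newcommand*{\bor}{{\mathfrak B}(\rbb_+)}
\newcommand*{\cfr}{\mathfrak c}
\newcommand*{\hh}{\mathcal H}
\newcommand*{\dz}[1]{{\mathcal D}(#1)}
\newcommand*{\ob}[1]{{\mathcal R}(#1)}
\newcommand*{\ogr}[1]{\boldsymbol B(#1)}
\newcommand*{\is}[2]{\langle#1,#2\rangle}
\newcommand*{\Ge}{\geqslant}
\newcommand*{\Le}{\leqslant}

\begin{document}
\title[Quasinormality and absolute continuity]
{Quasinormality and absolute continuity:\\ a direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The characterization of unbounded quasinormal operators by absolute
continuity, due to Jab{\l}o\'nski, Jung and Stochel, is proved in a
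few lines by splitting a vector into two spectral parts. No auxiliary
operator is constructed and the polar decomposition is not used. Short
proofs of their results on weak quasinormality and a sharp commutator
estimate are also given. The argument is shown to apply to
$q$-quasinormal operators as well.
\end{abstract}
\maketitle

\section{Introduction}
Bounded quasinormal operators go back to Brown \cite{bro}. Unbounded
ones were defined by Kaufman \cite{kau} and by Stochel and Szafraniec
\cite{StSz}, and the two definitions were later found to agree (cf.\
\cite{jjs2}). Many criteria for quasinormality take the form of
identities between powers of an operator and of its adjoint (see
\cite{Em,pie} for the bounded case and \cite{jjs2} for the unbounded
one). A criterion of another kind is the main result of
Jab{\l}o\'nski, Jung and Stochel\footnote{\;Results of \cite{jjs} are
quoted by their numbers in the arXiv version.} \cite[Theorem
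3.1]{jjs}. It says that the quasinormality of a closed densely defined
operator $A$ amounts to the relations
\begin{align*}
\is{E(\cdot)Af}{Af} \ll \is{E(\cdot)|A|f}{|A|f}, \quad f\in\dz{A},
\end{align*}
$E$ being the spectral measure of $|A|$.

The only proof of this criterion that we know of is the original one.
It passes from finite families of Borel sets to disjoint ones in order
to show that
$\sum_i E(\sigma_i)|A|f_i \mapsto \sum_i E(\sigma_i)Af_i$ is a
well-defined isometry. This isometry is extended to the whole space,
identified with the polar factor of $A$ and shown to commute with $E$.
Two further results then finish the proof: the description of the
commutant of a normal operator, and the polar characterization of
quasinormality from \cite{StSz}.

The purpose of this note is to prove the criterion, in full
generality, without any of these steps (see Theorem \ref{main}). We
observe that the two measures assign to a set $\sigma$ the values
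$\|E(\sigma)Af\|^2$ and $\|AE(\sigma)f\|^2$. Absolute continuity then
forces both off-diagonal corners of $A$ relative to $E(\sigma)$ to
vanish, and this is the definition of quasinormality. The last step is
the classical fact that an operator which preserves the range and the
kernel of a projection commutes with it. The same fact lies behind the
description of band preserving operators in vector lattices (cf.\
\cite[1.1.1]{gkk}). Our contribution is to notice that the criterion
reduces to it.

The remaining material is not needed for the proof of Theorem
\ref{main}. We recover \cite[Theorem 5.1]{jjs} by comparing total
masses (cf.\ Corollary \ref{mass}); in \cite{jjs} it rests on the
characterization of weakly quasinormal operators and on a lemma about
contractions. That characterization, \cite[Theorem 4.3]{jjs}, was
obtained by repeating the construction described above, so we supply a
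short proof of it too (cf.\ Theorem \ref{weak}). Section \ref{exam}
contains two examples, and Section \ref{further} treats the
generalization that includes $q$-quasinormal operators.

\section{Notation and terminology}
Throughout, $\hh$ is a complex Hilbert space and $\ogr{\hh}$ is the
algebra of bounded linear operators on $\hh$. The domain and the range
of a linear operator $A$ are written $\dz{A}$ and $\ob{A}$, and
$A\subseteq B$ means that $B$ extends $A$. We write $\bor$ for the
family of Borel subsets of $\rbb_+=[0,\infty)$ and put
$\sigma'=\rbb_+\setminus\sigma$. For positive measures $\mu$ and $\nu$
on $\bor$, the relation $\mu\ll\nu$ means that $\nu(\sigma)=0$ implies
$\mu(\sigma)=0$.

Let $A$ be closed and densely defined, and let $E$ be the spectral
measure of its modulus $|A|=(A^*A)^{1/2}$. We rely on two textbook
properties of $|A|$ (see \cite{b-s,weid}):
\begin{gather}
\dz{|A|}=\dz{A} \quad\text{and}\quad \big\||A|f\big\|=\|Af\|,
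\quad f\in\dz{A}, \label{norm}
\\
E(\sigma)|A|\subseteq |A|E(\sigma), \quad \sigma\in\bor. \label{spec}
\end{gather}
In particular, each $E(\sigma)$ maps $\dz{A}$ into itself. With a
vector $f\in\dz{A}$ we associate the measures
\begin{align*}
\mu_f=\is{E(\cdot)Af}{Af}, \qquad \nu_f=\is{E(\cdot)|A|f}{|A|f}.
\end{align*}
By \eqref{norm}, both have total mass $\|Af\|^2$.

\section{The absolute continuity criterion}
As in \cite{StSz,jjs}, the operator $A$ is called {\em quasinormal}
when $E(\sigma)A\subseteq AE(\sigma)$ for every $\sigma\in\bor$. Here
is the criterion, followed by its complete proof.

\begin{thm}[{\cite[Theorem 3.1]{jjs}}]\label{main}
For a closed densely defined operator $A$ in $\hh$, the conditions
below are equivalent\/{\em :}
\begin{enumerate}
\item[(i)] $A$ is quasinormal,
\item[(ii)] $\mu_f=\nu_f$ for every $f\in\dz{A}$,
\item[(iii)] $\mu_f\ll\nu_f$ for every $f\in\dz{A}$.
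\end{enumerate}
\end{thm}

\begin{proof}
Let $f\in\dz{A}$ and $\sigma\in\bor$. Since $E(\sigma)$ is an
orthogonal projection, \eqref{spec} and \eqref{norm} give
\begin{align}\label{key}
\mu_f(\sigma)=\|E(\sigma)Af\|^2, \qquad
\nu_f(\sigma)=\big\||A|E(\sigma)f\big\|^2=\|AE(\sigma)f\|^2.
\end{align}
Hence (i) implies (ii), and (ii) trivially implies (iii).

(iii)$\Rightarrow$(i) The vector $g=E(\sigma')f$ lies in $\dz{A}$ and
$E(\sigma)g=0$. By \eqref{key}, $\nu_g(\sigma)=0$. Therefore
$\mu_g(\sigma)=0$, that is, $E(\sigma)AE(\sigma')f=0$. Interchanging
$\sigma$ and $\sigma'$, we get $E(\sigma')AE(\sigma)f=0$ as well. As
$E(\sigma)+E(\sigma')=I$, these two equalities read
\begin{equation*}
E(\sigma)Af=E(\sigma)AE(\sigma)f=AE(\sigma)f. \qedhere
\end{equation*}
\end{proof}

\begin{cor}[{cf.\ \cite[Theorem 5.1]{jjs}}]\label{mass}
A closed densely defined operator $A$ in $\hh$ is quasinormal if and
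only if $\nu_f\Le\mu_f$ for every $f\in\dz{A}$.
\end{cor}

\begin{proof}
The measure $\mu_f-\nu_f$ has total mass $0$, so it is nonnegative
exactly when it vanishes. Now use Theorem \ref{main}.
\end{proof}

\section{Weak quasinormality revisited}
In the terminology of \cite{jjs}, a closed densely defined operator
$A$ is {\em weakly quasinormal} if, for some $c\in\rbb_+$,
\begin{align}\label{wq}
\nu_f\Le c\,\mu_f, \quad f\in\dz{A},
\end{align}
and $\cfr_A$ is the least constant with this property. A comparison of
total masses shows that $\cfr_A\Ge1$ unless $A=0$. Thus Corollary
\ref{mass} says that the nonzero quasinormal operators are the weakly
quasinormal ones with $\cfr_A=1$.

In the next proof we use the polar decomposition and two standard
facts. First, an operator $T\in\ogr{\hh}$ satisfies
$T|A|\subseteq|A|T$ if and only if it commutes with every $E(\sigma)$
(cf.\ \cite[Theorem 6.6.3]{b-s}). Second, closed balls of $\ogr{\hh}$
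are compact in the weak operator topology. We apply the factorization
argument of Douglas \cite{dou} in each spectral subspace, and then
pass to a limit along partitions, as in the diagonal processes of von
Neumann (see \cite{k-s}).

\begin{thm}[{\cite[Theorem 4.3]{jjs}}]\label{weak}
For a closed densely defined operator $A$ in $\hh$ and $c\in\rbb_+$,
the conditions below are equivalent\/{\em :}
\begin{enumerate}
\item[(i)] $A$ satisfies \eqref{wq},
\item[(ii)] some $T\in\ogr{\hh}$ satisfies $TA=|A|$,
$T|A|\subseteq|A|T$ and $\|T\|\Le\sqrt c$.
\end{enumerate}
Furthermore{\em :}
\begin{enumerate}
\item[(iii)] every $T$ as in {\em (ii)} maps $\overline{\ob{A}}$
isometrically onto $\overline{\ob{|A|}}$, and $U=PT^*$, where $A=U|A|$
is the polar decomposition and $P$ is the orthogonal projection onto
$\overline{\ob{A}}$,
\item[(iv)] if {\em (i)} holds, then there is $T$ as in {\em (ii)}
with $\ob{T}=\overline{\ob{|A|}}$ and $\|T\|=\sqrt{\cfr_A}$.
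\end{enumerate}
\end{thm}

\begin{proof}
(i)$\Rightarrow$(ii) Let $\sigma\in\bor$. By \eqref{wq},
$E(\sigma)Af\mapsto E(\sigma)|A|f$ is a well-defined linear map of
norm at most $\sqrt c$. Extend it, by continuity and by zero on the
orthogonal complement of its domain, to
$T_\sigma\in\ogr{E(\sigma)\hh}$. For a finite Borel partition $\pi$ of
$\rbb_+$, put $T_\pi=\bigoplus_{\sigma\in\pi}T_\sigma\in\ogr{\hh}$.
Then $\|T_\pi\|\Le\sqrt c$, $T_\pi A=|A|$, and $T_\pi$ commutes with
$E(\tau)$ whenever $\tau$ is a union of members of $\pi$. Direct the
partitions by refinement and let $T$ be a weak operator cluster point
of the net $\{T_\pi\}$. Each of the three properties is weakly closed
and, for a fixed $\tau\in\bor$, holds eventually. So $T$ has them for
all $\tau$, which gives (ii).

(ii)$\Rightarrow$(i) Take norms in
$E(\sigma)|A|f=E(\sigma)TAf=TE(\sigma)Af$.

(iii) Since $TA=|A|=U^*A$, the operators $T$ and $U^*$ agree on
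$\overline{\ob{A}}$, the final space of $U$. This gives the first
claim and the equality $TP=U^*$, whence $U=PT^*$.

(iv) Take $T$ as in (ii) with $c=\cfr_A$, and let $Q=E((0,\infty))$,
which is the orthogonal projection onto $\overline{\ob{|A|}}$. Then
$QT$ also satisfies (ii) with $c=\cfr_A$. Its range is
$\overline{\ob{|A|}}$ by (iii), and $\cfr_A\Le\|QT\|^2$ by the
implication (ii)$\Rightarrow$(i).
\end{proof}

The two corners that appear in the proof of Theorem \ref{main} also
show how far from quasinormality an operator satisfying \eqref{wq} can
be (see \cite{o-t} for commutator estimates of a similar kind in
Banach lattices).

\begin{pro}\label{est}
If a closed densely defined operator $A$ in $\hh$ satisfies \eqref{wq}
with $c\Ge1$, then
\begin{align}\label{comm}
\|E(\sigma)Af-AE(\sigma)f\|^2\Le(1-c^{-1})\|Af\|^2,
\quad \sigma\in\bor,\ f\in\dz{A}.
\end{align}
\end{pro}

\begin{proof}
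Put $g=E(\sigma)f$. By \eqref{key},
$\mu_g(\rbb_+)=\nu_g(\sigma)=\nu_f(\sigma)$, and so
\begin{align*}
\|E(\sigma')AE(\sigma)f\|^2=\mu_g(\rbb_+)-\mu_g(\sigma)
\overset{\eqref{wq}}{\Le}(1-c^{-1})\nu_f(\sigma).
\end{align*}
Add to this the same inequality with $\sigma$ and $\sigma'$
interchanged. The result is \eqref{comm}, because
\begin{align*}
E(\sigma)Af-AE(\sigma)f=E(\sigma)AE(\sigma')f-E(\sigma')AE(\sigma)f
\end{align*}
and the two vectors on the right are orthogonal.
\end{proof}

\section{Examples}\label{exam}
Operators with a prescribed value $\cfr_A>1$ were constructed in
\cite[Section 8]{jjs} as weighted shifts on directed trees. Our first
example is a smaller one, and it shows that \eqref{comm} is sharp.

\begin{exa}
Fix $c>1$ and an orthonormal basis $\{e_n\}_{n=0}^\infty$ of
$\hh=\ell^2$. Define $A\in\ogr{\hh}$ by
\begin{align*}
Ae_0=c^{-1/2}e_0+(1-c^{-1})^{1/2}e_1, \qquad
Ae_n=2e_{n+1}, \quad n\Ge1.
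\end{align*}
The vectors $Ae_n$ are pairwise orthogonal, so $|A|e_0=e_0$ and
$|A|e_n=2e_n$ for $n\Ge1$. Given $f\in\hh$, put $a=|\is{f}{e_0}|^2$
and $b=\|f\|^2-a$. Writing $\delta_t$ for the unit mass at $t$, we
have
\begin{align*}
\nu_f=a\delta_1+4b\delta_2, \qquad
\mu_f=c^{-1}a\delta_1+\big((1-c^{-1})a+4b\big)\delta_2.
\end{align*}
Hence $A$ is weakly quasinormal with $\cfr_A=c$, and it is not
quasinormal. In particular, the measures in Theorem \ref{main}\,(iii)
cannot be interchanged. Equality holds in \eqref{comm} for $f=e_0$ and
$\sigma=\{2\}$.
\end{exa}

The proof of Theorem \ref{main} applies (iii) to the spectral parts of
$f$ and not to $f$ itself. The next example shows that it is not
enough to assume (iii) on an arbitrary dense subspace, even for a
bounded operator.

\begin{exa}
Let $\hh=L^2[1,2]$ and $(Af)(x)=(3-x)f(3-x)$. Then $|A|$ is
multiplication by $x$, and the measures $\nu_f$ and $\mu_f$ have the
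densities $x^2|f(x)|^2$ and $(3-x)^2|f(3-x)|^2$ on $[1,2]$,
respectively. If $f$ is a nonzero polynomial, then both densities are
positive almost everywhere. Thus $\mu_f\ll\nu_f$ for all polynomials
$f$. Nevertheless $A$ is not quasinormal, since $\mu_f\neq\nu_f$ for
$f=1$.
\end{exa}

\section{Remarks and further results}\label{further}
The proof of Theorem \ref{main} does not require the projections on
the two sides of $A$ to come from the same spectral measure. It
therefore yields \cite[Theorems 9.2 and 9.5]{jjs} at no extra cost.

\begin{thm}
Suppose $A$ is a closed densely defined operator in $\hh$, $E$ is the
spectral measure of $|A|$ and $\varphi,\psi\colon\rbb_+\to\rbb_+$ are
Borel functions. Put $F=E(\varphi^{-1}(\cdot))$ and
$G=E(\psi^{-1}(\cdot))$. The conditions below are equivalent\/{\em :}
\begin{enumerate}
\item[(i)] $G(\sigma)A\subseteq AF(\sigma)$ for every $\sigma\in\bor$,
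\item[(ii)] $\is{G(\cdot)Af}{Af}=\is{F(\cdot)|A|f}{|A|f}$ for every
$f\in\dz{A}$,
\item[(iii)] $\is{G(\cdot)Af}{Af}\ll\is{F(\cdot)|A|f}{|A|f}$ for every
$f\in\dz{A}$,
\item[(iv)] $\is{F(\cdot)|A|f}{|A|f}\Le\is{G(\cdot)Af}{Af}$ for every
$f\in\dz{A}$.
\end{enumerate}
\end{thm}

\begin{proof}
By \eqref{key}, the two measures in (ii) take the values
$\|G(\sigma)Af\|^2$ and $\|AF(\sigma)f\|^2$ at $\sigma$. This gives
(i)$\Rightarrow$(ii)$\Rightarrow$(iii). Their total masses are equal,
so (ii)$\Leftrightarrow$(iv). Finally, (iii) applied to $F(\sigma')f$
and to $F(\sigma)f$ gives $G(\sigma)AF(\sigma')f=0$ and
$G(\sigma')AF(\sigma)f=0$. Hence
$G(\sigma)Af=G(\sigma)AF(\sigma)f=AF(\sigma)f$, which is (i).
\end{proof}

For $\varphi(x)=x$ and $\psi(x)=\sqrt q\,x$ with $q>0$, the condition
(i) describes the $q$-quasinormal operators of \^Ota \cite{ota} (cf.\
\cite[Section 9]{jjs}).

\end{document}
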